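# Speed thresholds and a monotone profile shift for the FKPP wave front in concentrated systems

Claude

*Autonomous unpublished manuscript*

### Abstract

Wave fronts of the reaction A + B → 2A are studied in a concentrated solution with cross-diffusion, without any perturbation expansion. Let $\rho$ be the solute fraction and $d$ the diffusivity ratio $D_B/D_A$. The minimum speed was so far reported to be insensitive to $\rho$. We prove that it keeps its dilute value for all $d$ if and only if $\rho\le1/3$, and for all $\rho$ if and only if $d\le3$. It is strictly larger when $(3\rho-1)(d-1)>4$, and its limits for $d\to\infty$ and $\rho\to1$ are obtained exactly. For $\rho\le1/3$ and every $d\neq1$, the shift between the two concentration profiles is proved to be strictly monotone in $\rho$, so that it determines the concentration. The shift and the width are also computed at large $d$.

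# 1 Introduction

Fronts invading an unstable state have been studied since Fisher and Kolmogorov, Petrovskii, and Piskunov (FKPP) [1, 2]. The slowest front is called pulled when it travels at the speed given by linearization in the leading edge, and pushed when it is faster [3]. For the reaction A + B → 2A in a dilute solution, Billingham and Needham showed that the front is pulled whatever the diffusion coefficients [4]. Phase-space bounds for autocatalysis of higher order were developed by Chen and Qi [5].

In a concentrated solution, cross-diffusion terms appear [6]. Morgado, Nowakowski, and Lemarchand proposed to detect them through the front [7]. From a linear analysis and numerical integration, they concluded that the speed is unaffected. From a formal second-order expansion and numerical integration, they identified the shift between the A and B profiles as a good indicator. Their later study added fluctuations and found again that cross-diffusion softens the effect of unequal diffusivities [8]. To our knowledge, no rigorous result is available for these fronts.

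Transitions from pulled to pushed fronts are known exactly for some scalar equations [9, 10]. Giletti, Izuhara, and Monobe recently solved a different system with coupled diffusion, in which one species is immobile and a scalar reduction exists. They treated the case of two mobile species numerically [11].

Here both species diffuse. We show that the insensitivity of the speed reported in [7] fails in general, and we find the two sharp thresholds below which it holds. We then prove that the shift is an invertible sensor in the whole range of concentrations where the speed is insensitive for all diffusivities.

Section 2 recalls the model and reduces it to a three-dimensional flow. The speed and the profile are analyzed in Sec. 3. Section 4 confronts the results with those of [7], and Sec. 5 concludes.

# 2 The reaction-diffusion model

We use the model of [7]. The reaction has rate constant $k$, the total concentration including the solvent is $C$, and the concentration of B ahead of the front is $V_0$. Concentrations, time, and length are measured in units of $V_0$, $1/(kV_0)$, and $\sqrt{D_A/(kV_0)}$. With $\rho=V_0/C\in[0,1)$ and $d=D_B/D_A>0$, the equations become

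$$\partial_ta+\partial_x(ua)=\partial_x^2a+ab,\qquad \partial_tb+\partial_x(ub)=d\,\partial_x^2b-ab,\tag{1}$$

where $u=\rho\,\partial_x(a+db)$. Cross-diffusion thus acts as a drift common to both species. The dilute system is $\rho=0$.

A *front* of speed $c$ is a positive solution $(a,b)(z)$, $z=x-ct$, that tends to $(1,0)$ at $-\infty$ and to $(0,1)$ at $+\infty$, with derivatives tending to zero. The linear speed is $c=2$. As in [7], the shift $h$ and the width $W$ are measured where $a=1/2$:

$$h=b-a,\qquad W=1/|a'|.$$

The sign of $h$ is that of Eqs. (32)–(35) of [7].

Set $w=c-u$. A front obeys $(a'+wa)'=-ab$ and $(db'+wb)'=ab$. Hence $c=\int ab\,\mathrm dz>0$, and the extent of reaction $j=c^{-1}\int_{-\infty}^zab$ increases from 0 to 1. Adding the two equations and integrating gives $ws=c(1-\rho)$, where $s=1-\rho(a+b)$ is the solvent fraction. We write

$$\nu=d-1,\quad r=\frac{\rho}{1-\rho},\quad n=1-a-b,\quad \phi=\frac ns,\quad \omega=\frac{1-\rho}{s}=1-\rho\phi=\frac1{1+rn}.$$

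Then $w=c\omega$ and $u=c\rho\phi$ are functions of $n$. Their derivatives follow from $\phi_n=(1-\rho)/s^2$, which satisfies $n\phi_n=\omega\phi$. The front equations are equivalent to

$$a'=-cP,\qquad db'=cQ,\qquad j'=ab/c,\tag{2}$$

with $P=\omega a-1+j$ and $Q=j-\omega b=P+\phi$. In particular,

$$dn'=-\nu a'-c\phi .\tag{3}$$

The rest point $(a,b,j)=(1,0,0)$ has two negative eigenvalues and one positive eigenvalue $\kappa$, given by $d\kappa^2+c\kappa=1$. We call *the orbit* the branch $b>0$ of its unstable manifold, followed as long as $j<1$. It depends smoothly on the parameters. As $z\to-\infty$,

$$\frac nb\to\frac{\nu\kappa}{\kappa+c/(1-\rho)},\qquad \frac{-a'}{b}\to\frac{1+cr\kappa}{\kappa+c+cr},\qquad \frac{b'}b\to\kappa.\tag{4}$$

**Lemma 1.** *On the orbit, $a'<0<b'$, $0<a,b<1$, and $n$ has the sign of $\nu$. Either $j$ reaches 1 at a finite point and there is no front of speed $c$, or the orbit is the only such front up to translation. The set of front speeds is closed in $(0,\infty)$.*

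*Proof.* Any front lies on this branch. By Eq. (4), $P$ and $Q$ are initially positive. While they are, $b$ and $j$ are positive, and so is $a$ because $a'\geq-wa$.

Consider the first zero of $P$ or $Q$. If $P=0$, then $n'\le0$ and $\omega'\ge0$, so $P'=\omega'a+j'>0$. If $Q=0$, then $n'\ge0$ and $\omega'\le0$, so $Q'=j'-\omega'b>0$. Both cases are impossible.

The sign of $n$ follows from Eq. (3). Together with $\omega b<j<1$, it gives $b<1$, and $s$ stays away from zero. If $j<1$ for all $z$, the orbit converges monotonically to a rest point with $b>0$, which can only be $(0,1,1)$. Otherwise it crosses $j=1$ transversally, and this persists for nearby $c$. ∎

The quantities $\ell=-a'/a>0$ and $\lambda=c(1-j)/a=w-\ell$ satisfy

$$\lambda'=-b+\lambda\ell=-b+\lambda(w-\lambda),\qquad\lambda(-\infty)=c .\tag{5}$$

A front exists if and only if $\lambda$ never reaches zero.

# 3 Derivation of the wave front properties

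## 3.1 Propagation speed

Let $c^*(d,\rho)$ be the least front speed, and define

$$c_1(\rho)=\begin{cases}2,&\rho\le\frac13,\\[2pt] \dfrac{4}{3\sqrt{3\rho}\,(1-\rho)},&\rho>\frac13,\end{cases}\qquad c_2(d)=\begin{cases}2,&d\le3,\\[2pt] \dfrac{d+1}{\sqrt{2(d-1)}},&d>3.\end{cases}$$

**Theorem 1.**

*(i) There is no front with $c<2$, and there is one for every $c\ge\min(c_1,c_2)$.*

*(ii) If $(3\rho-1)(d-1)>4$, then $c^*\ge\sqrt M+1/\sqrt M>2$, where $M>1$ is the positive root of*

$$2(1+d-d\rho)M^2-(d-1-2\rho)M-\rho(d-1)=0.\tag{6}$$

*(iii) At fixed $d$, $c^*\to c_2(d)$ as $\rho\to1$. At fixed $\rho$, $c^*=c_1(\rho)+O(1/d)$ as $d\to\infty$.*

Consequently, $c^*=2$ for all $d$ exactly when $\rho\le1/3$, and $c^*=2$ for all $\rho$ exactly when $d\le3$.

The function $c_2$ is the known minimum speed of the scalar equation $\partial_ta=\partial_x[(1+\nu a)\partial_xa]+a(1-a)$ [9, 10], to which Eq. (1) formally reduces at $\rho=1$. Its exact solution suggested the barrier $\Lambda$ used below.

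*Proof of (i).* For a front, Eq. (5) gives $\lambda'\le w^2/4-b\to c^2/4-1$ as $z\to+\infty$. Since $\lambda>0$, this forces $c\geq2$.

Let $d\le1$ and $c\ge2$. Then $w\ge2$, so $\lambda'=w-1-b>0$ at $\lambda=1$. Hence $\lambda>1$ and the front exists.

From now on $d>1$, so that $n>0$. By closedness it suffices to treat $c>c_1$ and $c>c_2$.

Let $c>c_1$. Put $b_*=\min(1,1/(3\rho))$ and $\lambda_*=\sqrt{b_*}$. On $[0,1]$, the function $(b_*+b)(1-\rho b)$ has its maximum $\lambda_*(1-\rho)c_1$ at $b=b_*$. Therefore

$$w\ge \frac{c(1-\rho)}{1-\rho b}>\frac{b_*+b}{\lambda_*}.$$

This means $\lambda'>0$ at $\lambda=\lambda_*$. Hence $\lambda>\lambda_*$ and the front exists.

For the second bound, consider $\Lambda=1/\mu+\mu a+\sigma n$ with positive constants $\mu,\sigma$. Wherever $\lambda=\Lambda$, Eqs. (3) and (5) give

$$(\lambda-\Lambda)'=-b+\Big(\frac1\mu+\sigma n\Big)\ell+\Big(2\mu-\frac{\sigma\nu}d\Big)a\ell+\frac{\sigma c\phi}d.\tag{7}$$

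Choose $\mu=\max(1,\sqrt{\nu/2})$ and $\sigma=d/\mu$, and let $c>c_2=\mu+1/\mu$. Put $H=d(w-\Lambda)-u$. Both $\lambda-\Lambda$ and $H$ have positive limits at $-\infty$. Suppose that one of them vanishes, and consider the first such point.

If $\lambda=\Lambda$, then $H=d\ell-u\geq0$. Using $2\mu^2\ge\nu$ and $w+c\phi=c+nw$ in Eq. (7),

$$\mu(\lambda-\Lambda)'\ge c-c_2+n\Big(\mu-\frac d\mu+w+d\ell\Big)\ge(c-c_2)(1+n)+nH>0 .$$

If $H=0$, then $\ell\le w-\Lambda=u/d$, so $\nu a\ell\le u\le c\phi$ and $n'\le0$. It follows that $u'\le0$, $w'\geq0$, and $\Lambda'<0$, so $H'>0$.

Both cases are impossible. Thus $\lambda>\Lambda>0$ and the front exists.

*Proof of (ii).* At $M=1$ the left side of Eq. (6) equals $4-(3\rho-1)\nu<0$, so the positive root exceeds 1. Set

$$\mu=\sqrt M,\qquad \hat c=\mu+1/\mu,\qquad\sigma=2\mu d/\nu,\qquad L=1+\sigma(\mu-1/\mu).$$

Equation (6) then states that $\hat c\,(\rho/\mu-\sigma/d)=(1-\rho)L$.

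Let $c<\hat c$, so that $\lambda<\Lambda$ near $-\infty$. In Eq. (7) the term in $a\ell$ vanishes, and $\ell=c\omega-\Lambda$. The right side increases if $c$ is replaced by $\hat c$, and it then becomes

$$Ln-\hat c\phi\Big(\frac\rho\mu-\frac\sigma d\Big)-\sigma\hat c\,n(1-\omega)-\sigma n(\mu a+\sigma n).$$

Since $(1-\rho)\phi=\omega n$ and $L-\sigma\hat c=1-4d/\nu$, this equals

$$\Big(1-\frac{4d}\nu\Big)n(1-\omega)-\sigma n(\mu a+\sigma n)<0 .$$

Hence $\lambda<\Lambda$ on the whole orbit, and a front would have $\limsup\lambda\le1/\mu$ at $+\infty$. But $\max_{0\le y\le1/\mu}y(c-y)<1$. Equation (5) would then give $\limsup\lambda'<0$, contradicting $\lambda>0$.

*Proof of (iii).* The cases $d\le3$ and $\rho\le1/3$ of the respective limits follow from (i). At $\rho=1$, Eq. (6) factors as $(2M-\nu)(M+1)=0$. The first limit therefore follows from (i) and (ii).

For the second, fix $\rho>1/3$ and take $c=c^*\in[2,c_1]$. Constants may depend on $\rho$ only. We have $\mathrm dj/\mathrm db=d\,ab/(c^2Q)$, where $Q<1$ and $a$ decreases. Hence, for any $\rho$,

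$$ab^2\le2c^2/d,\qquad b'\le c/d .\tag{8}$$

The function $g(b)=2\sqrt b\,(1-\rho b)/(1-\rho)$ has its maximum $c_1$ at the interior point $b_*$. Let $\Delta=c_1-c$. For a small constant $K_1>0$, we have $g\ge c+\Delta/2$ on the interval $|b-b_*|\le K_1\sqrt\Delta$, and this interval lies in $[b_*/2,1)$.

On this interval $a=O(1/d)$ by Eq. (8). Therefore

$$w=2c\sqrt b/g+O(1/d),\qquad -w'=u_nn'\le u_na\ell=O(1/d).$$

For $\theta=\lambda-w/2$, Eq. (5) gives, with a constant $K_2>0$,

$$\theta'=-\theta^2-\Big(b-\frac{w^2}4\Big)-\frac{w'}2\le-\theta^2-2K_2\Delta+O(1/d).$$

So either $\Delta=O(1/d)$, or $\theta'\le-\theta^2-K_2\Delta$ on a $z$-interval of length at least $2K_1\sqrt\Delta\,d/c$. A finite solution of this inequality lasts at most $\pi/\sqrt{K_2\Delta}$. In both cases $\Delta=O(1/d)$. ∎

## 3.2 Front profile

Since $h=-n$ at $a=1/2$, Lemma 1 shows that $h$ always has the sign of $1-d$. Its dependence on concentration is described by the next result.

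**Theorem 2.** *Let $d\ne1$, $c=2$, and $0\le\rho\le1/2$. The orbit reaches $a=1/2$, and $\partial_\rho|h|<0$. In particular, for the slowest front, $|h|$ is strictly decreasing on $0\le\rho\le1/3$ for every $d\ne1$, and on $0\le\rho\le1/2$ if moreover $d\le3$.*

For $d<1$ the orbit is a front. For $d>1$ we need the following estimates.

**Lemma 2.** *Let $d>1$, $c=2$, and $\rho\le1/2$. As long as $a\ge1/2$,*

$$\lambda>9/8,\qquad n'>-n\ell,\qquad b/4<\ell<8b/9 .\tag{9}$$

*Proof.* Here $r\le1$, $b+n\le1/2$, and $u_n=2r\omega^2\le2$. We have

$$w-\frac{8b}9\ge\frac2{1+n}+\frac{8(1+n)}9-\frac43\ge\frac43>\frac98 .$$

Thus $\lambda'>0$ at $\lambda=9/8$, which proves the first bound.

By Eq. (4), $\lambda'<0$ and $U=n'+n\ell>0$ near $-\infty$. Consider the first point where one of them vanishes.

Suppose $\lambda'=0$. Then $-\lambda''=b'+\lambda u_nn'$, which is positive if $n'\ge0$. If $-n\ell\le n'<0$, it equals $a\ell-|n'|(\lambda u_n-1)$. Using $\lambda<2\omega$, $nu_n=2\omega(1-\omega)$, and $1-\omega\le n$, we get

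$$n(\lambda u_n-1)\le(2\omega+1)(2\omega-1)(1-\omega)\le3/8<a .$$

So $\lambda''<0$ in both cases, which is impossible at a first zero.

Suppose instead $U=0$ and $\lambda'<0$. Then $\ell'>w'=(1-\omega)w\ell$. Differentiating $dU=\ell(\nu a+dn)-2\phi$ gives

$$dU'=2\phi\,\big(\ell'/\ell-\ell+\omega\ell\big)>2\phi(1-\omega)(w-\ell)\ge0,$$

which is also impossible. Hence $U>0$ and $\lambda'<0$. The latter gives $\ell<b/\lambda<8b/9$.

By Eq. (4), $4\ell>b$ near $-\infty$, because $2(1-r)+\kappa(8r-1)>0$ for $0\le r\le1$ and $0<\kappa<1/2$. At a point where $4\ell=b$,

$$\ell'=-u_nn'+\ell(4-\lambda)>2a\ell-u_nn'.$$

The right side is at least $2b'$ if $n'\ge0$. If $n'<0$, it is at least $2a\ell\geq(a+n)\ell>b'$. Thus $(4\ell-b)'>0$ there, and $4\ell>b$ persists. ∎

*Proof of Theorem 2.* By Lemmas 1 and 2, the orbit reaches $a=1/2$. Parametrize it by $b$ and set $\tau=-\ln(1-\rho)$. Let $\alpha=\partial_\tau a$ and $\gamma=\partial_\tau j$ at fixed $b$. Then

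$$\partial_\tau\phi=\phi_n[n(1-n)-\alpha],\qquad\partial_\tau Q=\gamma+b\omega\phi-\rho b\phi_n\alpha .$$

Differentiate $\mathrm da/\mathrm db=d(\phi/Q-1)$ and $\mathrm dj/\mathrm db=d\,ab/(4Q)$ with respect to $\tau$, and return to the variable $z$:

$$\alpha'=2\phi_n\Big[n(1-n)-\Big(1-\frac{\rho b\phi}Q\Big)\alpha\Big]-\frac{2\phi}Q(\gamma+b\omega\phi),\tag{10}$$

$$\gamma'=j'\Big[\frac\alpha a+\frac{\rho b\phi_n\alpha-b\omega\phi-\gamma}Q\Big].\tag{11}$$

Both $\alpha$ and $\gamma$ vanish at $-\infty$. By Eq. (4), $\alpha$ initially has the sign of $\nu$. At a zero of $\alpha$, Eq. (10) reduces to $\alpha'=2\phi\,(Q-\phi j-\gamma)/Q$. We shall prove that

$$\gamma<Q-\phi j\tag{12}$$

as long as $\nu\alpha\ge0$ and $a\ge1/2$. Since $\phi$ has the sign of $\nu$, this excludes a first zero of $\alpha$. Then $\partial_\tau h=-\alpha/(\mathrm da/\mathrm db)$ has the sign of $\nu$, opposite to that of $h$, and the theorem follows.

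We use repeatedly an elementary comparison principle: if $f(-\infty)=0$ and $f'\ge0$ wherever $f<0$, then $f\ge0$.

**Case $d<1$.** Put $\psi=-\phi>0$ and $y=\sqrt{1-b}$. Recall that $\lambda>1$ and $w\geq2$. Where $\lambda<1+y$, we have $\lambda'\ge y^2-(\lambda-1)^2>0>y'$. Hence $\lambda\ge1+y$.

Next, $y^2>1-j=a\lambda/2\ge ay$, so $y>a$. Also $2\psi<2P=a\ell$, so $\ell=2-\lambda+2\rho\psi\le1-y+\rho a\ell$. Therefore

$$\ell\le\frac b{(1+a)(1-a/2)}\le b .$$

Moreover $j<1-a/2\le1-\rho a$. Define

$$\Pi=\frac{a+j-1}{1-\rho a}=\psi+\frac Q{1-\rho a},\qquad J=j\Pi<Q+\psi j .$$

Since $a\ell\le ab=2j'$,

$$J'=j'\Pi+j\,\frac{j'-a\ell(1+\rho\Pi)}{1-\rho a}\ge-\frac{jj'}{1-\rho a}.$$

Where $\gamma>J$ and $\alpha\le0$, Eq. (11) and $b\omega=j-Q$ give

$$\gamma'\le j'\,\frac{b\omega\psi-J}Q\le-\frac{jj'}{1-\rho a}.$$

Thus $\gamma\le J$, which proves Eq. (12).

**Case $d>1$.** We bound in turn $\gamma$ from below, $\alpha$ from above, and $\gamma$ from above.

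*Step 1.* The function $b\omega\phi=(1-\rho)bn/s^2$ is nondecreasing. If $n'\ge0$, this holds because $rn\le1$. If $n'<0$, then $s'\le0$ and $b'>a\ell\ge b\ell$, so $(bn)'>0$ by Eq. (9). Equation (11) and the comparison principle now give $\gamma+b\omega\phi\ge0$.

*Step 2.* Since $\phi<Q$, Eq. (10) yields $\alpha'\le2\phi_n[n(1-n)-(1-\rho b)\alpha]$. Let

$$G=\frac{n(1-n)}{(1-\rho b)(1-b/2)}.$$

By Eq. (9) and $n\le1/2$, we have $G'\ge-\ell G$. From $s\le(1-\rho a)(1-\rho b)$ we get

$$\phi_n(1-\rho b)\ge\frac{1-\rho}{(1-\rho/2)^2}\ge\frac89 .$$

Where $\alpha>G$, it follows that $\alpha'\le-8bG/9\le-\ell G\le G'$. Hence $\alpha\le G$.

*Step 3.* We have $\rho G<n$, so $\rho\phi_n\alpha<\omega\phi$ and $\gamma'\le j'(G/a-\gamma/Q)$. The function $G/a$ is nondecreasing, and $Q<j$. Where $\gamma>jG/(2a)$, this gives $\gamma'\le j'G/(2a)\le(jG/(2a))'$. Hence $\gamma\le jG/(2a)\le jG$.

*Step 4.* Put

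$$m=1-\rho/2,\qquad Y=\frac{1-n}{1-b/2},\qquad T=\phi(1+mY).$$

The bound on $s$ in Step 2 gives $G\le m\phi Y$, so $\gamma+\phi j\le jT$. Since $Q=P+\phi$ and $j=1-\omega a+P\le(1+\rho\phi)/2+P$,

$$Q-jT\ge P(1-T)-\frac{\phi D}2,\qquad D=m(Y-1)+\rho\Big(T-\frac12\Big).\tag{13}$$

The constraints $\rho\le1/2$ and $b\le1/2-n$ give

$$\phi\le\frac{2n}{1+n},\qquad m\phi\le\frac{3n}{2(1+n)},\qquad Y\le1+\frac{1-6n}{3+2n}.$$

Consequently,

$$T\le\frac12+\frac{(6n-1)(3-n)}{2(1+n)(3+2n)}=1-\frac{(1-n)(3-4n)}{(1+n)(3+2n)}<1 .$$

If $n\ge1/6$, then

$$D\le\frac{6n-1}{3+2n}\Big[\frac{3-n}{4(1+n)}-\frac34\Big]\le0 .$$

If $n<1/6$, then $T\le1/2$ and $Y-1=(b/2-n)/(1-b/2)$. In that case

$$\frac{\phi D}2\le n\max\Big(\frac b2-n,0\Big)\le\frac{b^2}{16}<\frac P2,$$

because $P=a\ell/2>ab/8\ge b^2/8$.

In both cases the lower bound in Eq. (13) is positive. This proves Eq. (12). ∎

We finally turn to large $d$, where the expansion of [7] breaks down. Define

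$$F(\rho)=\int_0^{1/(2-\rho)}\frac{y(1-\rho y)}{1-y}\,\mathrm dy=(1-\rho)\Big[\ln\frac{2-\rho}{1-\rho}-\frac1{2-\rho}\Big]+\frac\rho{2(2-\rho)^2}.$$

**Theorem 3.** *For fixed $\rho\in[0,1)$ and $d\to\infty$, the slowest front satisfies*

$$h=-\frac12+c_1(\rho)\sqrt{\frac{2F(\rho)}d}+O\Big(\frac1d\Big),\qquad W=\frac{4(1-\rho)}{(2-\rho)^2}\sqrt{\frac{2d}{F(\rho)}}+O(1).\tag{14}$$

*Proof.* All estimates are uniform on $a\ge1/2$. By Eq. (8), $b=O(d^{-1/2})$ and $b'=O(1/d)$. The slope $p=-a'$ obeys

$$p'=a(b+u_nb')-Rp,\qquad R=w+u_na=\frac{c(1-\rho)(1-\rho b)}{s^2}\ge c(1-\rho).$$

Integrating from $-\infty$ gives $p=O(d^{-1/2})$. Hence $(ab/R)'=O(1/d)$, and the same equation gives $p=ab/R+O(1/d)$.

Both $Q=\phi+P$ and $j=Q+\omega b$ equal $(1-a)/(1-\rho a)+O(d^{-1/2})$. Thus $a=(1-j)/(1-\rho j)+O(d^{-1/2})$, and $j=1/(2-\rho)+O(d^{-1/2})$ at $a=1/2$. At that point,

$$\frac{d\,b^2}{2c^2}=\int\frac Qa\,\mathrm dj=F(\rho)+O(d^{-1/2}).$$

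Equation (14) follows from $h=b-1/2$, $W=1/p$, and Theorem 1(iii). ∎

# 4 Comparison with earlier analytical and numerical results

Every parameter set plotted in [7] has $\rho\le1/4$ or $d\le7/3$. Theorem 1(i) therefore proves that the minimum speed is unchanged in those cases.

The general conclusion drawn there from linearization does not hold. At $d=16$, the largest ratio integrated in [7], the front is pushed as soon as $\rho>19/45\simeq0.42$. At $\rho=1/2$, the minimum speed tends to $2.177$ for large $d$, about 9% above the linear value. The mechanism is the drift $u=c\rho\phi$, which points forward when B diffuses faster than A. The limit $c_1$ is the largest local speed $g(b)$ met across the B profile. A similar maximum arises in the model of [11].

In scaled variables, the expansion parameter of [7] is $1/c^2=1/4$, and the second-order shift was found there to fail beyond $d\simeq4$. Theorem 2 establishes the decrease of $|h|$ with concentration for every $d\neq1$. At known $d$ and for $\rho\le1/3$, one value of the scaled shift thus determines $V_0/C$ uniquely.

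At $\rho=1/4$, we have $F\simeq0.2477$, against $F(0)=\ln2-1/2\simeq0.1931$. By Eq. (14), the relative change of the shift with respect to the dilute case decays as $0.33/\sqrt d$. The relative change of the width tends to **13.5%**. This replaces the limit of about 3% inferred in [7] from the integrations, and makes the width a substantially better sensor at large $d$ than was estimated.

# 5 Conclusion

We have determined how far the insensitivity of the FKPP front speed to cross-diffusion extends. The two thresholds, $V_0/C=1/3$ and $D_B/D_A=3$, are both sharp. Below the first, the shift between the profiles is a strictly monotone function of the concentration for all unequal diffusivities. Beyond the curve $(3\rho-1)(d-1)=4$, the front is pushed and the speed itself reveals the departure from dilution.

Several questions remain. The exact transition curve lies in the region $\rho\geq1/3$, $d\geq3$, $(3\rho-1)(d-1)\le4$, and we have not located it further. We have not shown that every speed between $c^*$ and $\min(c_1,c_2)$ is attained. The theorems concern travelling fronts, and convergence from a step initial condition is not proved here. Finally, Eq. (1) was proposed for moderate solute fractions, so its accuracy for a real solution with $\rho>1/3$ has to be assessed separately.

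# References

[1] R. A. Fisher, Ann. Eugenics **7**, 355 (1937).

[2] A. N. Kolmogorov, I. G. Petrovskii, and N. S. Piskunov, Bull. Moscow State Univ. A **1**, 1 (1937).

[3] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[4] J. Billingham and D. J. Needham, Phil. Trans. R. Soc. Lond. A **334**, 1 (1991).

[5] X. Chen and Y. Qi, SIAM J. Math. Anal. **39**, 437 (2007).

[6] L. Signon, B. Nowakowski, and A. Lemarchand, Phys. Rev. E **93**, 042402 (2016).

[7] G. Morgado, B. Nowakowski, and A. Lemarchand, arXiv:1811.05715 (2018); Phys. Rev. E **99**, 022205 (2019). Equation numbers and quoted values refer to the arXiv version.

[8] G. Morgado, B. Nowakowski, and A. Lemarchand, arXiv:2007.10719 (2020).

[9] K. P. Hadeler and F. Rothe, J. Math. Biol. **2**, 251 (1975).

[10] B. M. Stokes, T. Rogers, and R. James, arXiv:2407.07915 (2024).

[11] T. Giletti, H. Izuhara, and H. Monobe, arXiv:2607.19052 (2026).
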